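\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Critical gauges for integrable distortion]{Critical gauges for stretching and area compression of homeomorphisms with integrable distortion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Mappings of finite distortion, integrable distortion, Hausdorff gauge.}

\begin{abstract}
For all $n\geq2$, $p>0$ and $0<s<n$ we determine exactly the gauges $h$ such that every homeomorphism of $\R^n$ with $p$-integrable distortion maps sets of positive $H^s$-measure to sets of positive $H^h$-measure. For $p>n-1$ this establishes the endpoint of a theorem of Hitruhin, while for $p\leq n-1$ two further regimes appear. We also find the exact gauge of the stretching multifractal spectra for $p\geq n-1$.
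\end{abstract}

\maketitle

\section{Introduction}

A homeomorphism $f:\R^n\to\R^n$ with $p$-integrable distortion can compress distances very strongly. If $p>n-1$, its inverse has the local modulus of continuity $\log^{-p(n-1)/n}(1/r)$, and this exponent cannot be improved. This is due to Koskela and Takkinen \cite{KT} in the plane and to Clop and Herron \cite{CH} in space. The stretching multifractal spectra describe the size of the sets
\[
E_\gamma(f)=\Big\{y\in\R^n:\ \limsup_{z\to0}\,|f^{-1}(y+z)-f^{-1}(y)|\log^{\gamma}\frac1{|z|}>0\Big\},\qquad\gamma>0,
\]
in terms of the gauges $h_a(r)=\log^{-a}(1/r)$. Hitruhin \cite{H2}, extending his planar work \cite{H1}, proved for $p>n-1$ that $H^{h_a}(E_\gamma(f))=0$ whenever $a>n\gamma-p(n-1)>0$. Our first theorem reaches the endpoint, shows that it is exact, and covers smaller $p$. Put
\[
b=p(n-1)\quad\text{if }p>n-1,\qquad b=1\quad\text{if }p=n-1.
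\]

\begin{theorem}\label{SPEC}
Let $n\geq2$ and $\gamma>0$. When $p\geq n-1$, set $a=n\gamma-b$.
\begin{enumerate}
\item[(i)] Let $p\geq n-1$ and let $f:\R^n\to\R^n$ be a homeomorphism with $p$-integrable distortion. Then $E_\gamma(f)$ is empty if $a\leq0$, and $H^{h_a}(E_\gamma(f))=0$ if $a>0$.
\item[(ii)] Let $p\geq n-1$ and $a>0$. If $h$ is a gauge such that $h(r)/r^n$ is non-increasing near $0$ and $\limsup_{r\to0}h(r)/h_a(r)=\infty$, then $H^h(E_\gamma(f))=\infty$ for some homeomorphism $f$ with $p$-integrable distortion.
\item[(iii)] If $n\geq3$ and $0<p<n-1$, then $E_\gamma(f)$ has Hausdorff dimension $n$ for some homeomorphism $f$ with $p$-integrable distortion.
\end{enumerate}
\end{theorem}

Our main subject is area compression. For planar quasiconformal mappings the sharp distortion of dimension was found by Astala \cite{AS}, and the endpoint statement for Hausdorff measures by Lacey, Sawyer and Uriarte-Tuero \cite{LSU}. For $p$-integrable distortion with $p>n-1$, Clop and Herron \cite{CH} showed that $H^s(A)>0$ implies $H^{h_a}(f(A))>0$ with $a=ps(n-1)/n$. Their examples rule out exponents above $ps(n-1)/(n-s)$. Hitruhin \cite{H1,H2} proved the implication for all $a<ps(n-1)/(n-s)$. To our knowledge this is the best previous result. It does not decide the critical exponent, or the range $p\leq n-1$ in space.

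We solve the problem for all parameters and all gauges. For $p>0$ and $0<s<n$ define
\begin{equation}\label{beta}
\beta=\begin{cases}
p(n-1)&\text{if }p>n-1,\\
p(n-1)&\text{if }p\geq\frac1{n-1}\text{ and }s>\frac n{p+1},\text{ or }(p,s)=\big(\frac1{n-1},n-1\big),\\
1&\text{if }p=n-1\text{ and }s\leq1,\\
0&\text{in all other cases.}
\end{cases}
\end{equation}
The formulas agree where the cases overlap.

\begin{theorem}\label{AREA}
Let $n\geq2$, $p>0$, $0<s<n$ and $a=\beta s/(n-s)$, and let $h$ be any gauge.
\begin{enumerate}
\item[(i)] Suppose that $\liminf_{r\to0}h(r)\log^a(1/r)>0$. If $f:\R^n\to\R^n$ is a homeomorphism with $p$-integrable distortion and $H^s(A)>0$, then $H^h(f(A))=\infty$. In fact $f(A)$ is not $\sigma$-finite for $H^h$.
\item[(ii)] Suppose that $\liminf_{r\to0}h(r)\log^a(1/r)=0$. Then there are a homeomorphism $f:\R^n\to\R^n$ with $p$-integrable distortion and a compact set $A$ such that $H^s(A)>0$ and $H^h(f(A))=0$.
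\end{enumerate}
\end{theorem}

Thus the critical gauge itself gives infinite measure. (The introduction of \cite{H2} quotes the examples of \cite{CH} as giving measure zero for this very gauge. By (i), that statement is correct only for larger exponents. We do not use those examples.) When $\beta=0$, every gauge falls under (ii), so there is no compression bound at all. For $n\geq3$ and $p=n-1$ the exponent jumps: it equals $1/(n-1)$ at $s=1$, but tends to $n-1$ as $s\downarrow1$.

The positive result also has a quantitative form in terms of Hausdorff contents.

\begin{theorem}\label{QUANT}
Let $\beta>0$ and $a=\beta s/(n-s)$. If $f:\R^n\to\R^n$ is a homeomorphism with $p$-integrable distortion and $f(A)\subset B(y_0,1)$, then
\[
H^s_\infty(A)^n\leq C(n,p,s)\Big(\int_{f^{-1}(B(y_0,2))}K_f^p\,dx\Big)^{s}\,H^{h_a}_\infty(f(A))^{n-s}.
\]
\end{theorem}

As in \cite{KT,CH,H2}, we start by comparing $n$-capacity in the image with $\frac{np}{p+1}$-capacity in the domain. Instead of splitting $A$ according to the rate of stretching, we then differentiate the distortion against a Frostman measure, which avoids any loss in the exponent.

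The most delicate example is the one for $\frac1{n-1}<p<n-1$ and $s=\frac n{p+1}$. This threshold is known from the study of fibres: under additional Sobolev regularity, preimages of points have zero $H^{n/(p+1)}$-measure, see Hencl and Mal\'y \cite{HM} and Kangasniemi and Onninen \cite{KO}. Nevertheless, we shall squeeze a Cantor set of positive $H^{n/(p+1)}$-measure into an arbitrarily small cube while keeping the $L^p$-norm of the distortion bounded.

\section{Prerequisites}

A homeomorphism $f:\R^n\to\R^n$ has finite distortion if $f\in W^{1,1}_{\rm loc}$, $J_f\in L^1_{\rm loc}$ and $|Df|^n\leq KJ_f$ almost everywhere for some measurable $K:\R^n\to[1,\infty)$. The least such $K$ is denoted by $K_f$. The distortion is $p$-integrable, where $p>0$, if $K_f^p\in L^1_{\rm loc}$. To such a mapping we attach the Radon measure
\[
\mu(E)=\int_{f^{-1}(E)}K_f^p\,dx .
\]
We need three known facts, all of which can be found in \cite{HK}. First, $\int(\eta\circ f)J_f\leq\int\eta$ for Borel functions $\eta\geq0$. Second, if $p\geq\frac1{n-1}$, then preimages of null sets are null \cite{KM}, so $\mu$ is absolutely continuous. Third, if $p=n-1$, then by \cite{CHM}
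\begin{equation}\label{inverse}
f^{-1}\in W^{1,n}_{\rm loc}\qquad\text{and}\qquad\int_E|Df^{-1}|^n\,dy\leq\mu(E)\quad\text{for Borel sets }E.
\end{equation}

A gauge is a non-decreasing function $h:(0,\infty)\to(0,\infty)$ with $h(0+)=0$, and we put $h(0)=0$. The content $H^h_\infty(A)$ is the infimum of $\sum h(\diam A_j)$ over all countable covers of $A$. The measure $H^h$ is obtained by letting the mesh of the covers tend to zero. We set $h_a(r)=1$ for $r\geq1/e$. Balls are closed, and $C,c$ denote positive constants that may change from line to line.

By Frostman's lemma \cite[Chapter 8]{Mat}, a Borel set $A$ with $0<H^s_\infty(A)<\infty$ carries a compactly supported measure $\nu$ with $\nu\leq H^s_\infty$ and $\nu(A)\geq cH^s_\infty(A)$. For finite Radon measures $\tau$ and $\sigma$, the Besicovitch covering theorem \cite[Chapter 2]{Mat} gives
\begin{equation}\label{besi}
\sigma\big(\{y:\ \tau(B(y,r))>\Lambda\sigma(B(y,r))\text{ for some }r\}\big)\leq C_n\tau(\R^n)/\Lambda .
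\end{equation}
Moreover, if $\tau$ is a Radon measure singular to $\sigma$, then $\tau(B(y,r))/\sigma(B(y,r))\to0$ as $r\to0$ for $\sigma$-almost every $y$.

Let $1\leq q<n$, and assume that $n-q<s<n$ or $(q,s)=(1,n-1)$. The trace inequality of Adams and Maz'ya \cite[Section 1.4]{Maz} states that $\|v\|_{L^{sq/(n-q)}(\nu)}\leq C\|\nabla v\|_{L^q}$ for continuous, compactly supported $v\in W^{1,q}$, whenever $\nu(B(x,r))\leq(2r)^s$ for all balls. Combined with Frostman's lemma, it yields
\begin{equation}\label{cap}
H^s_\infty(E)^{(n-q)/s}\leq C\int|\nabla v|^q\,dx\qquad\text{if $E$ is compact and $v\geq1$ on $E$.}
\end{equation}

Finally, we use the following case of the mass transference principle of Beresnevich and Velani \cite{BV}. Let $h$ be a gauge such that $h(r)/r^n$ increases to $\infty$ as $r\downarrow0$. If $r_j\to0$ and every point of $\R^n$ lies in infinitely many of the balls $B(y_j,h(r_j)^{1/n})$, then $H^h(\limsup_jB(y_j,r_j))=\infty$.

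\section{Multifractal spectra}

All our positive results rest on one estimate for the preimage of a ball.

\begin{lemma}\label{BALL}
Let $f$ be a homeomorphism with $p$-integrable distortion, let $0<r<R$, and put $E=f^{-1}(B(y,r))$. If $p\geq n-1$, then
\begin{equation}\label{diam}
(\diam E)^n\leq C\mu(B(y,R))\log^{-b}(R/r).
\end{equation}
If $\beta>0$, then
\begin{equation}\label{content}
H^s_\infty(E)^{n/s}\leq C\mu(B(y,R))\log^{-\beta}(R/r).
\end{equation}
The constants depend only on $n$, $p$ and $s$.
\end{lemma}

\begin{proof}
Let $p\geq\frac1{n-1}$ and $q=\frac{np}{p+1}$, so that $q\geq1$ and $n-q=\frac n{p+1}$. Put
\[
u(z)=\min\Big\{1,\frac{\log^+(R/|z-y|)}{\log(R/r)}\Big\},\qquad v=u\circ f .
\]
Then $v\in W^{1,1}$ is continuous, has compact support and equals $1$ on $E$. Since $|\nabla v|^q\leq K_f^{q/n}(|\nabla u(f)|^nJ_f)^{q/n}$, H\"older's inequality gives
\[
\Big(\int|\nabla v|^q\Big)^{p+1}\leq\mu(B(y,R))\Big(\int|\nabla u|^n\Big)^p=C\mu(B(y,R))\log^{-p(n-1)}(R/r).
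\]
By \eqref{cap}, this proves \eqref{content} in the cases on the second line of \eqref{beta}. If $p>n-1$, then $s=1$ is one of these cases. As $E$ is connected, we have $\diam E\leq H^1_\infty(E)$, and \eqref{diam} follows.

If $p=n-1$, the Sobolev embedding on spheres shows that for almost every $t\in(r,R)$
\[
(\diam E)^n\leq\big(\diam f^{-1}(\partial B(y,t))\big)^n\leq Ct\int_{\partial B(y,t)}|Df^{-1}|^n .
\]
Integrating against $dt/t$ and using \eqref{inverse}, we again obtain \eqref{diam}. In the remaining cases of \eqref{content} we have $p\geq n-1$ and $\beta=b$, so it suffices to note that $H^s_\infty(E)\leq(\diam E)^s$.
\end{proof}

\subsection{Proof of Theorem \ref{SPEC}(i)}
Let $y\in E_\gamma(f)$. Applying \eqref{diam} with $R=\sqrt r$, we find
\[
\limsup_{R\to0}\mu(B(y,R))\log^{a}(1/R)>0 .
\]
This is impossible if $a\leq0$, since $\mu$ has no atoms. If $a>0$, it places $y$ in one of the sets
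\[
Z_k=\Big\{y\in B(0,k):\ \limsup_{R\to0}\mu(B(y,R))/h_a(R)>1/k\Big\}.
\]
Let $U\supset Z_k$ be open. The $5r$-covering theorem and the doubling property of $h_a$ give $H^{h_a}(Z_k)\leq Ck\mu(U)$. In particular $H^{h_a}(Z_k)$ is finite, so $Z_k$ is Lebesgue null. By absolute continuity $\mu(U)$ can be made arbitrarily small, and hence $H^{h_a}(Z_k)=0$. \qed

\section{Area compression}

In this section $\beta>0$, $a=\beta s/(n-s)$, and $f$ is a homeomorphism with $p$-integrable distortion. Given a finite measure $\nu\leq H^s_\infty$, we write $\sigma=f_*\nu$ and
\[
\psi_y(t)=t^a\sigma(B(y,e^{-t})).
\]
The next lemma turns a bound for the density of $\mu$ with respect to $\sigma$ into decay of $\sigma$.

\begin{lemma}\label{REC}
Suppose that $t_0\geq1$ and that $\mu(B(y,r))\leq\Lambda\sigma(B(y,r))$ for all $r\leq e^{-t_0}$. Then, with $\Lambda^*=(C\Lambda)^{s/(n-s)}$ and $C=C(n,p,s)$,
\[
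\sup_{t\geq t_0}\psi_y(t)\leq\max\Big\{\Lambda^*,\sup_{t_0\leq t\leq2t_0}\psi_y(t)\Big\},\qquad\limsup_{t\to\infty}\psi_y(t)\leq\Lambda^* .
\]
\end{lemma}

\begin{proof}
For $t\geq2t_0$, apply \eqref{content} with $r=e^{-t}$ and $R=e^{-t/2}$ to get
\[
\sigma(B(y,e^{-t}))^{n/s}\leq C\Lambda\,\sigma(B(y,e^{-t/2}))\,t^{-\beta}.
\]
Since $an/s=a+\beta$, multiplication by $t^{an/s}$ gives, with a new constant,
\[
\psi_y(t)\leq\big(C\Lambda\,\psi_y(t/2)\big)^{s/n}.
\]
The increasing function $x\mapsto(C\Lambda x)^{s/n}$ fixes $\Lambda^*$ and lies below the identity for $x>\Lambda^*$. The first claim follows by induction over the intervals $[2^jt_0,2^{j+1}t_0]$. Thus $\psi_y$ is bounded, and taking upper limits in the last inequality proves the second claim.
\end{proof}

\subsection{Proof of Theorem \ref{AREA}(i)}
The hypothesis forces $\beta>0$ and $H^{h_a}\leq CH^h$, so we may take $h=h_a$. Suppose that $f(A)$ is $\sigma$-finite. By Borel regularity there is a bounded Borel set $Y$ with $H^{h_a}(Y)<\infty$ and $H^s(f^{-1}(Y))>0$. Let $\nu$ be a Frostman measure on $f^{-1}(Y)$.

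The set $Y$ is Lebesgue null, so $\mu$ and $\sigma$ are mutually singular. At $\sigma$-almost every $y$, Lemma \ref{REC} therefore applies with arbitrarily small $\Lambda$, and so $\sigma(B(y,r))/h_a(r)\to0$. Given $\epsilon>0$, we can thus find $r_0>0$ and $Y'\subset Y$ with $\sigma(Y')\geq\sigma(Y)/2$ such that $\sigma(B(y,r))\leq\epsilon h_a(r)$ for $y\in Y'$ and $r<r_0$. Summing over a cover of $Y'$ of mesh less than $r_0$ gives $H^{h_a}(Y)\geq\sigma(Y)/(2\epsilon)$. Letting $\epsilon\to0$, we reach a contradiction. \qed

\subsection{Proof of Theorem \ref{QUANT}}
Let $\{Y_j\}$ be a cover of $f(A)$ by closed sets. Enlarging $A$, we may assume that $f(A)=B(y_0,1)\cap\bigcup Y_j$. We may also assume that $H^s_\infty(A)>0$. Take a Frostman measure $\nu$ on $A$ of mass $m\geq cH^s_\infty(A)$, and put
\[
\mathcal K=\mu(B(y_0,2)),\qquad\Lambda=2C_n\mathcal K/m .
\]
Apply \eqref{besi} to the restriction of $\mu$ to $B(y_0,2)$. This gives a set $Y'\subset f(A)$ with $\sigma(Y')\geq m/2$ on which the hypothesis of Lemma \ref{REC} holds with $t_0=1$.

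By \eqref{content} with $r=1$ and $R=2$ we have $m^{n/s}\leq C\mathcal K$, that is, $m\leq C\Lambda^{s/(n-s)}$. This bounds $\sigma(B(y,r))$ for $r\geq e^{-2}$, and Lemma \ref{REC} then yields
\[
\sigma(B(y,r))\leq C\Lambda^{s/(n-s)}h_a(r)\qquad\text{for all }y\in Y',\ r>0 .
\]
Hence $m\leq C(\mathcal K/m)^{s/(n-s)}\sum h_a(\diam Y_j)$. Rearranging and taking the infimum over covers finishes the proof. \qed

\section{Sharpness}

Let $Q=[-1,1]^n$ and $I=[-1,1]\times\{0\}^{n-1}$. A \emph{block} is a bi-Lipschitz homeomorphism $\Phi$ of $\R^n$ that is the identity outside $2Q$. Its \emph{energy} is
\[
\mathcal E(\Phi)=\int_{2Q}\big(K_\Phi^p+|D\Phi|\big)\,dx .
\]
If $p\geq\frac1{n-1}$, then H\"older's inequality and $|D\Phi|=K_\Phi^{1/n}J_\Phi^{1/n}$ give $\mathcal E(\Phi)\leq C\int_{2Q}K_\Phi^p$. The \emph{copy} of $\Phi$ of size $\lambda$ at $x_0$ is the map $x\mapsto x_0+\lambda\Phi((x-x_0)/\lambda)$. It acts in the cube $x_0+2\lambda Q$, where its energy is $\lambda^n\mathcal E(\Phi)$.

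All our examples are limits of maps $f_k=f_{k-1}\circ\Psi_k$, where $f_0$ is the identity. Here $\Psi_k$ consists of copies of a block in finitely many disjoint cubes, and is the identity elsewhere. Let $\epsilon_k$ be the total energy of these copies, and let $L_k$ be the bi-Lipschitz constant of $f_k$.

\begin{lemma}\label{LIMIT}
If $\sum_kL_{k-1}^{2np+1}\epsilon_k^{1/n}<\infty$, then $f_k$ converges uniformly to a homeomorphism $f$ with $p$-integrable distortion, and
\[
\|f-f_k\|_\infty+\|f^{-1}-f_k^{-1}\|_\infty\leq2\sqrt n\sum_{j>k}L_{j-1}\epsilon_j^{1/n}.
\]
\end{lemma}

\begin{proof}
The union $U_k$ of the cubes at step $k$ has measure at most $\epsilon_k$. Hence $\Psi_k$ moves points by at most $\sqrt n\,\epsilon_k^{1/n}$. Therefore $f_k$ and $f_k^{-1}=\Psi_k^{-1}\circ f_{k-1}^{-1}$ converge uniformly at the stated rate, and their limits are mutually inverse. Moreover,
\[
\int|Df_k-Df_{k-1}|\leq2L_{k-1}\epsilon_k,\qquad\int_{U_k}K_{f_k}^p\leq L_{k-1}^{2np}\epsilon_k .
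\]
The first estimate gives $f\in W^{1,1}_{\rm loc}$. Almost every point lies in only finitely many $U_k$, and there $Df$ agrees with $Df_k$ for all large $k$. Consequently $J_f>0$ and $K_f^p\leq1+\sum_k\chi_{U_k}K_{f_k}^p$ almost everywhere. Finally, $J_f\in L^1_{\rm loc}$ by Fatou's lemma.
\end{proof}

It thus suffices to be able to make $\epsilon_k$ arbitrarily small once $f_{k-1}$ is known. We can then also require $f$ and $f^{-1}$ to be as close to $f_k$ and $f_k^{-1}$ as we like, with a tolerance chosen after $f_k$.

\subsection{Building blocks}
Write $\|x\|=\max|x_i|$, and consider a radial map $\mathcal R(x)=\omega(\|x\|)x/\|x\|$. Where $t=\|x\|=x_n$, it has the form $(\omega(t)x'/t,\omega(t))$, with Jacobian $\omega'(\omega/t)^{n-1}$. By symmetry,
\begin{equation}\label{radial}
|D\mathcal R|\leq C\omega'(t),\quad K_{\mathcal R}\leq C\Big(\frac{t\omega'(t)}{\omega(t)}\Big)^{n-1}\qquad\text{wherever }\frac{t\omega'(t)}{\omega(t)}\geq1 .
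\end{equation}
The first block below is the usual radial one. The second is a truncation of Ball's map that collapses a segment \cite{Ba}.

\begin{lemma}\label{SIMPLE}
Let $T\geq1$.
\begin{enumerate}
\item[(a)] There is a block with $\Phi(Q)\subset e^{-T}Q$ and $\mathcal E(\Phi)\leq CT^{p(n-1)}$. If $p<\frac1{n-1}$, it can be chosen with $\mathcal E(\Phi)\leq C$.
\item[(b)] If $p=n-1$, there is a block with $\Phi(I)\subset e^{-T}Q$ and $\mathcal E(\Phi)\leq CT$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For $0<\eta\leq1$ put $\kappa=1+T/\log(1+\eta)$. Take the radial map with $\omega(t)=e^{-T}t$ on $[0,1]$, $\omega(t)=e^{-T}t^\kappa$ on $[1,1+\eta]$, and $\omega(t)=t$ afterwards. By \eqref{radial} its energy is at most $C+C\eta(T/\eta)^{p(n-1)}$. Choose $\eta=1$ for the first claim, and $\eta$ sufficiently small for the second.

(b) For $z\in\R^{n-1}$ put $w(z)=\min\{1,\max\{|z|,e^{-T}\}\}$. Let $\Phi(t,z)=(\phi(t,z),z)$, where $\phi$ is odd in $t$, equals $w(z)t$ for $0\leq t\leq1$, equals $t$ for $t\geq2$, and is affine in $t$ in between. Then $|D\Phi|\leq C$ and $J_\Phi\geq w(z)$. Hence $\int_{2Q}K_\Phi^{n-1}\leq C\int_{[-2,2]^{n-1}}w^{1-n}\,dz\leq CT$.
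\end{proof}

When $p<n-1$, a graph can be inflated to a solid tube at bounded cost, and further deformations inside the tube then cost almost nothing. To make this precise, let $n\geq3$ and triangulate $2Q$. Mark some vertices not on $\partial(2Q)$, at most two in each simplex. Let $\xi:2Q\to[0,1]$ be affine on simplices, equal to $0$ at the marked vertices and to $1$ at the others. A point with $\xi(x)=t\in(0,1)$ can be written uniquely as $x=(1-t)x_0+tx_1$, where $x_0$ lies in the marked face of its simplex and $x_1$ in the opposite face. Fix $\epsilon\in(0,1)$ with $p(1+\epsilon)<n-1$. For $\rho>0$ with $\rho^\epsilon\leq1/2$, define
\[
S_\rho(x)=(1-\zeta(t))x_0+\zeta(t)x_1,\qquad
\zeta(t)=\begin{cases}\dfrac t{2\rho},&t\leq\rho,\\[2mm] 1-\dfrac{1-t^\epsilon}{2(1-\rho^\epsilon)},&t\geq\rho,\end{cases}
\]
and let $S_\rho$ fix all other points.

\begin{lemma}\label{OPEN}
The map $S_\rho$ is a block. It preserves every simplex and maps $\{\xi<\rho\}$ onto $\{\xi<1/2\}$. For every $n$-simplex $\Sigma$,
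\[
\int_\Sigma K_{S_\rho}^p\leq C|\Sigma|,\qquad\int_{\Sigma\cap\{\xi<\rho\}}K_{S_\rho}^p\leq C\rho^{n-1-p}|\Sigma|,
\]
where $C$ depends only on $n$, $p$ and the similarity class of $\Sigma$.
\end{lemma}

\begin{proof}
The definitions agree on common faces. Suppose that the marked face of $\Sigma$ has dimension $i\in\{0,1\}$; if there is no marked vertex, then $S_\rho$ is the identity on $\Sigma$. In suitable affine coordinates $\Sigma$ consists of the points $((1-t)u,tv,t)$, with $u$ and $v$ in standard simplices of dimensions $i$ and $n-1-i$, and $S_\rho$ replaces $t$ by $\zeta(t)$. In these coordinates
\[
J_{S_\rho}=\Big(\frac{1-\zeta}{1-t}\Big)^i\Big(\frac\zeta t\Big)^{n-1-i}\zeta',\qquad|DS_\rho|\leq C\Big(\frac{1-\zeta}{1-t}+\frac\zeta t+\zeta'\Big).
\]
The same formulas apply to the inverse, so $S_\rho$ is bi-Lipschitz.

Uniformly in $\rho$, we have $(1-\zeta)/(1-t)\approx1$. For $t<\rho$ we have $\zeta/t=\zeta'=1/(2\rho)$, so $K_{S_\rho}\leq C/\rho$. For $t>\rho$ we have $\zeta/t\approx1/t$ and $\zeta'\approx t^{\epsilon-1}$, so $K_{S_\rho}\leq Ct^{-1-\epsilon}$. The slice at height $t$ has area at most $Ct^{n-2}$, and integration gives both estimates.
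\end{proof}

Next we fix the Cantor sets. For an integer $1\leq d\leq n$ and $0<s\leq d$, put $M=2^d$, $\ell=M^{-1/s}\leq1/2$ and
\[
\alpha_v(x)=\ell x+v/2,\qquad v\in\{\pm1\}^d\times\{0\}^{n-d}.
\]
For a word $w=v_1\cdots v_k$ of length $|w|=k$, write $\alpha_w=\alpha_{v_1}\circ\cdots\circ\alpha_{v_k}$. The cubes $\alpha_v(Q)\subset Q$ have disjoint interiors, so the invariant set $\mathcal C=\mathcal C(d,s)$ of these similarities satisfies $0<H^s(\mathcal C)<\infty$. Note that $\mathcal C(1,s)\subset I$.

The block for the critical dimension uses the following standard facts on piecewise linear (PL) balls and maps, see \cite[Chapters 1 and 3]{RS}.
\begin{enumerate}
\item[(P1)] If a point or a tree is a full subcomplex of a triangulated PL manifold, and $\xi$ is defined by marking its vertices, then its regular neighbourhood $\{\xi\leq1/2\}$ is a ball.
\item[(P2)] If two $m$-balls intersect in an $(m-1)$-ball lying in both boundaries, their union is a ball. The closure of the complement of an $m$-ball in an $m$-sphere is a ball.
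\item[(P3)] A homeomorphism between the boundaries of two balls extends to the balls.
\item[(P4)] Two embeddings of a finite disjoint union of $m$-balls into an $m$-sphere, $m\geq2$, are ambient isotopic if they induce the same orientation on each ball.
\end{enumerate}

\begin{lemma}\label{TREE}
Let $\frac1{n-1}<p<n-1$ and $s=\frac n{p+1}$. For every $m\geq1$ there is a block with $\Phi(\mathcal C(n-1,s))\subset\frac1{m+1}Q$ and $\mathcal E(\Phi)\leq C$, where $C$ does not depend on $m$.
\end{lemma}

\begin{proof}
Here $n\geq3$, $s<n-1$, $M=2^{n-1}$ and $\ell<1/2$. We inflate a tree running through the Cantor construction, send its complement onto a stack of frusta, and finally contract radially. We regard $\R^n$ as part of the PL sphere $\mathbb S^n$.

\emph{Step 1: the domain.} Let $\Omega$ be the closure of $Q\setminus\bigcup_v\alpha_v(Q)$, and put $o=-e_n$. Let $\Gamma$ be the union of the segments joining $-\frac34e_n$ to $o$ and to the points $\alpha_v(o)$. This tree lies in $\Omega$ and meets $\partial\Omega$ only at $o$ and the points $\alpha_v(o)$.

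Choose a triangulation $\mathcal T$ of $\Omega$ in which $\Gamma$ is a full subcomplex and each $\alpha_v:\partial Q\to\alpha_v(\partial Q)$ is a simplicial isomorphism. To obtain one, take a common subdivision of the finitely many boundary triangulations, extend it to $\Omega$, and subdivide barycentrically. Mark the vertices on $\Gamma$, and put
\[
Z=\{\xi\leq1/2\},\qquad W=\{\xi\geq1/2\},\qquad\Delta=W\cap\partial Q .
\]
By (P1), $Z$ is an $n$-ball that meets each component of $\partial\Omega$ in an $(n-1)$-ball. By (P2), $\Delta$ is an $(n-1)$-ball, and the union of $Z$, $\overline{\mathbb S^n\setminus Q}$ and the cubes $\alpha_v(Q)$ is an $n$-ball. The closure of the complement of this union is $W$, so $W$ is an $n$-ball too. Its boundary contains the disjoint discs $\Delta$ and $\alpha_v(\Delta)=W\cap\alpha_v(Q)$.

\emph{Step 2: the target.} Let $V$ be the convex hull of
\[
\Delta'=\big[-\tfrac18,\tfrac18\big]^{n-1}\times\{1\}\qquad\text{and}\qquad\big[-\tfrac38,\tfrac38\big]^{n-1}\times\big\{\tfrac34\big\},
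\]
and put $\tilde\alpha_v(y)=y/2+v/4+e_n/4$. The discs $\tilde\alpha_v(\Delta')$ are disjoint and lie in the interior of the bottom face of $V$.

Write $t_k=\frac12+2^{-k-1}$. The frusta $\tilde\alpha_w(V)$ with $|w|=k$ lie over the interiors of distinct dyadic subcubes of $[-\frac12,\frac12]^{n-1}$, and on them $t_{k+1}\leq y_n=\|y\|\leq t_k$. Hence two distinct frusta meet only if they are $\tilde\alpha_w(V)$ and $\tilde\alpha_{wv}(V)$, and then they meet in $\tilde\alpha_{wv}(\Delta')$. Also $V\cap\partial Q=\Delta'$.

\emph{Step 3: a PL map.} Fix a PL homeomorphism $\varphi:\Delta\to\Delta'$ that preserves the orientation of $\partial Q$. There are PL homeomorphisms
\[
F_0:W\to V,\qquad F_1:Q\to V,\qquad G:\overline{\R^n\setminus Q}\to\overline{\R^n\setminus Q},
\]
all equal to $\varphi$ on $\Delta$, such that $F_0=\tilde\alpha_v\circ\varphi\circ\alpha_v^{-1}$ on $\alpha_v(\Delta)$ and $G$ is the identity outside $2Q$.

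Indeed, $F_0$ and $F_1$ come from (P4) and (P3). The orientations are compatible, because $W$ and $V$ lie on the inner side of $\partial Q$ along $\Delta$ and $\Delta'$, and on the outer sides of $\alpha_v(\partial Q)$ and $\tilde\alpha_v(\partial Q)$ along the other discs. To get $G$, spread an isotopy of $\partial Q$ given by (P4) over the collar between $Q$ and $2Q$. None of these maps depends on $m$.

Define $F=G$ outside $Q$, and
\[
F=\begin{cases}\tilde\alpha_w\circ F_0\circ\alpha_w^{-1}&\text{on }\alpha_w(W),\ 0\leq|w|<m,\\ \tilde\alpha_w\circ F_1\circ\alpha_w^{-1}&\text{on }\alpha_w(Q),\ |w|=m.\end{cases}
\]
The pieces are glued along the discs $\alpha_w(\Delta)$ in the same pattern as their images, and the definitions agree on these discs. By (P2), $F$ is therefore a PL homeomorphism between two $n$-balls in $\mathbb S^n$. On the first of these balls, $K_F\leq C$ independently of $m$. By (P2) and (P3), $F$ extends to a PL homeomorphism of $\mathbb S^n$, which is a block. On the remaining set, which is contained in $\{\xi<1/2\}$ for the triangulation of Step 4, we only know that $K_F\leq C_m$.

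\emph{Step 4: the composition.} Triangulate $2Q$ as follows. Use $\alpha_w(\mathcal T)$ for $|w|<m$. For $|w|=m$, cone the triangulation of $\alpha_w(\partial Q)$ from the centre of the cube. On the collar use a fixed extension of the triangulation of $\partial Q$. Mark the vertices on $\bigcup_{|w|<m}\alpha_w(\Gamma)$. Each simplex has at most two marked vertices, and the similarity classes of the simplices belong to a finite list independent of $m$. Let $S_\rho$ be the map of Lemma \ref{OPEN}.

Let $\mathcal R$ be the radial map with $\omega(0)=0$, $\omega(t_k)=1/(k+1)$ for $0\leq k\leq m+1$, $\omega$ affine between these points, and $\omega(t)=t$ for $t\geq1$. On $(t_{k+1},t_k)$, $k\leq m$, we have
\[
1\leq\frac{2^{k+1}}{k+2}\leq\frac{t\omega'(t)}{\omega(t)}\leq\frac{2^{k+2}}{k+1}.
\]
By \eqref{radial}, $K_{\mathcal R}\leq CM^k(k+1)^{1-n}$ on the frusta of generation $k$.

Put $\Phi=\mathcal R\circ F\circ S_\rho$. It maps the cubes $\alpha_w(Q)$, $|w|=m$, and hence $\mathcal C$, into $\frac1{m+1}Q$. On $\{\xi<\rho\}$ we have $K_\Phi\leq C_mK_{S_\rho}$. Off this set we have $K_\Phi\leq CK_{S_\rho}$ on the collar, and
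\[
K_\Phi\leq CM^k(k+1)^{1-n}K_{S_\rho}
\]
on each of the $M^k$ pieces of generation $k$. These pieces are the sets $\alpha_w(\Omega)$ if $k<m$ and $\alpha_w(Q)$ if $k=m$, and each has volume at most $C\ell^{nk}$. Lemma \ref{OPEN} now gives
\[
\int_{2Q}K_\Phi^p\leq C+C\sum_{k=0}^m\frac{(M^{1+p}\ell^n)^k}{(k+1)^{p(n-1)}}+C_m\rho^{n-1-p}.
\]
We have $M^{1+p}\ell^n=M^{1+p-n/s}=1$ and $p(n-1)>1$, so the sum is bounded independently of $m$. It remains to choose $\rho$ so small that the last term is at most $1$.
\end{proof}

Our last block serves for the multifractal spectra.

\begin{lemma}\label{WAVE}
Let $n\geq3$ and $1\leq p<n-1$. There are a ball $B_0\subset2Q$ and constants $c,C>0$ with the following property. For every $\delta>0$ there is a block with $\mathcal E(\Phi)\leq C$ such that $\diam\Phi^{-1}(B(y,\delta))\geq c$ for all $y\in B_0$.
\end{lemma}

\begin{proof}
We may assume that $\delta$ is small. Triangulate $2Q$ and mark the two ends of an edge disjoint from $\partial(2Q)$. Let $u$ be the unit direction of this edge, let $u'\perp u$ be a unit vector, and let $\Sigma$ be an $n$-simplex containing the edge. On $\Sigma'=\Sigma\cap\{\xi\leq1/2\}$, define $\tau(x)=x_0\cdot u$, where $x=(1-t)x_0+tx_1$ as before. This function is Lipschitz, satisfies $\tau\circ S_\rho^{-1}=\tau$, and has $\partial_u\tau=1/(1-\xi)\geq1$.

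Choose a ball $B_0$ with $2B_0$ in the interior of $\Sigma'$, and a smooth cut-off $\chi$ supported in $2B_0$ and equal to $1$ near $B_0$. Fix $c_0>0$ with $c_0\|\nabla\chi\|_\infty<1$. The formula
\[
F^{-1}(y)=y+c_0\chi(y)\sin(2\pi\,y\cdot u'/\delta)\,u
\]
defines a diffeomorphism $F$ that is the identity outside $2B_0$. For $y\in B_0$, the sine takes both values $\pm1$ on $B(y,\delta)$. Hence $\tau\circ F^{-1}$ oscillates there by at least $2c_0-C\delta\geq c_0$. It follows that $\Phi=F\circ S_\rho$ satisfies the diameter bound for every $\rho$. By Lemma \ref{OPEN}, $\mathcal E(\Phi)\leq C+C_\delta\rho^{n-1-p}$, and we take $\rho$ small.
\end{proof}

\subsection{Proof of Theorem \ref{AREA}(ii)}
Suppose first that $\beta=0$ and $p\geq\frac1{n-1}$. Then there is $p'\geq p$ with $\frac1{n-1}<p'<n-1$ and $s'=\frac n{p'+1}\geq s$. An example for $(p',s')$ is also one for $(p,s)$, so in this case we may assume that $(p,s)=(p',s')$.

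In every case we now have a set $\mathcal C=\mathcal C(d,s)$ and, for each $T\geq1$, a block $\Phi_T$ with
\[
\Phi_T(\mathcal C)\subset e^{-T}Q,\qquad\mathcal E(\Phi_T)\leq CT^\beta .
\]
Namely, use Lemma \ref{SIMPLE}(a) and $d=n$ if $\beta=p(n-1)$ or $p<\frac1{n-1}$. Use Lemma \ref{SIMPLE}(b) and $d=1$ if $p=n-1$ and $s\leq1$. Use Lemma \ref{TREE} and $d=n-1$ otherwise.

Fix one index $v$ and put $\alpha_*=\alpha_v\circ\alpha_{-v}$. Since $(1-\ell)/2+2\ell^2<1$, the cube $\alpha_*(2Q)$ lies in the interior of $Q$. Thus the cubes $\alpha_w\alpha_*(2Q)$ with $|w|=j$ are disjoint.

Suppose that $f_{k-1}$ has been constructed, and write $L=L_{k-1}$. By hypothesis, we can choose $r$ so that both $r$ and $\eta=h(r)\log^a(1/r)$ are as small as we please. Choose $N=M^j$ with
\[
\eta^{-1/2}\log^a(1/r)\leq N<M\eta^{-1/2}\log^a(1/r),
\]
and put $T=\log(4\sqrt nL/r)$. Let $\Psi_k$ consist of copies of $\Phi_T$ in the $N$ cubes $\alpha_w\alpha_*(2Q)$, $|w|=j$. Their size is $\ell^{j+2}\leq N^{-1/s}$. Since $a(n-s)/s=\beta$, we obtain
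\[
\epsilon_k\leq CN^{1-n/s}T^\beta\leq C_L\,\eta^{(n-s)/(2s)},\qquad Nh(r)\leq M\eta^{1/2}.
\]
So $\epsilon_k$ can be made arbitrarily small, and we may also assume that $Nh(r)\leq2^{-k}$ and $r\leq2^{-k}$.

The set $A_k=\bigcup_{|w|=j}\alpha_w\alpha_*(\mathcal C)\subset\mathcal C$ has $H^s(A_k)=M^{-2}H^s(\mathcal C)$, and $f_k$ maps each of its $N$ pieces to a set of diameter at most $r/2$. Apply Lemma \ref{LIMIT}, requiring $\|f-f_k\|_\infty\leq r/4$. Then $f(A_k)$ is covered by $N$ sets of diameter at most $r$.

Summing over $k\geq k_0$ and letting $k_0\to\infty$, we see that $A=\limsup_kA_k$ satisfies $H^h(f(A))=0$. On the other hand, $H^s(A)\geq M^{-2}H^s(\mathcal C)>0$, because $H^s(\mathcal C)$ is finite. Finally, replace $A$ by a compact subset of positive measure. \qed

\subsection{Proof of Theorem \ref{SPEC}(ii) and (iii)}
In (iii) we may assume that $p\geq1$, and we take $h(r)=r^n\log(1/r)$ for small $r$. In both cases $h(r)/r^n$ increases to $\infty$ as $r\downarrow0$, and it suffices to achieve $H^h(E_\gamma(f))=\infty$.

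Suppose that $f_{k-1}$ has been constructed. Write $L=L_{k-1}$ and let $r<1/k$ be small. Let $x_1,\dots,x_N$ be the points of the cubic lattice of mesh $h(r)^{1/n}/(L\sqrt n)$ that lie within distance $1$ of $f_{k-1}^{-1}(B(0,k))$. Then $N\leq C_k/h(r)$, where $C_k$ does not depend on $r$. The map $\Psi_k$ will consist of copies of size $\lambda$ of a block $\Phi$ at these points, so that
\[
\epsilon_k\leq C_k\lambda^n\mathcal E(\Phi)/h(r).
\]
If $\lambda^n\mathcal E(\Phi)/h(r)$ is small enough, the cubes $x_j+2\lambda Q$ are disjoint. Moreover, for any points $y_j\in f_{k-1}(x_j+2\lambda Q)$, the balls $B(y_j,h(r)^{1/n})$ then cover $B(0,k)$. We shall make this quantity arbitrarily small and find $\varrho\leq2r$ such that
\begin{equation}\label{stretch}
\diam f_k^{-1}(B(y,\varrho))\geq\log^{-\gamma}(1/\varrho)\qquad\text{for all }y\in\bigcup_jB(y_j,r).
\end{equation}

For (ii), put $\varrho=2r$, $\lambda=\log^{-\gamma}(1/\varrho)$, $T=\log(L/r)$ and $y_j=f_{k-1}(x_j)$. Lemma \ref{SIMPLE} provides a block with $\Phi(I)\subset e^{-T}Q$ and $\mathcal E(\Phi)\leq CT^b$. For small $r$ we have $f_k(x_j+\lambda I)\subset B(y_j,r)$, which gives \eqref{stretch}. Also $\lambda^n\mathcal E(\Phi)/h(r)\leq C_Lh_a(r)/h(r)$, and this is arbitrarily small for suitable $r$.

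For (iii), let $B_0=B(z_0,r_0)$ and $c$ be as in Lemma \ref{WAVE}. Put $\lambda=Lr/r_0$ and $y_j=f_{k-1}(x_j+\lambda z_0)$, so that $f_{k-1}^{-1}(B(y_j,r))\subset x_j+\lambda B_0$. Choose $\varrho\leq r$ with $\log^{-\gamma}(1/\varrho)\leq c\lambda$, and take the block of Lemma \ref{WAVE} with $\delta=\varrho/(L\lambda)$. Since $f_{k-1}^{-1}(B(y,\varrho))\supset B(f_{k-1}^{-1}(y),\lambda\delta)$, we get \eqref{stretch}. Also $\lambda^n\mathcal E(\Phi)/h(r)\leq C_Lr^n/h(r)\to0$ as $r\to0$.

Now apply Lemma \ref{LIMIT}, requiring $\|f^{-1}-f_k^{-1}\|_\infty\leq\frac14\log^{-\gamma}(1/\varrho)$. For every $y$ as in \eqref{stretch} there is then a $z$ with $0<|z|\leq\varrho$ and
\[
|f^{-1}(y+z)-f^{-1}(y)|\geq\tfrac14\log^{-\gamma}(1/\varrho)\geq\tfrac14\log^{-\gamma}(1/|z|).
\]
Thus $E_\gamma(f)$ contains every point that lies in infinitely many of the balls $B(y_j,r)$, taken over all steps $k$. The mass transference principle gives $H^h(E_\gamma(f))=\infty$. \qed

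\end{document}
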